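\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\sd}{\mathsf d}
\newcommand{\sm}{\mathsf m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\QCD}{\mathsf{QCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\QMCP}{\mathsf{QMCP}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PI}{\mathsf{PI}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\slo}[1]{|\mathrm D#1|}
\newcommand{\wug}[1]{|\mathrm D#1|_w}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
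\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The critical dimension for the Sobolev-to-Lipschitz property]{The Critical Dimension for the Sobolev-to-Lipschitz Property under Measure Contraction, and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Sobolev-to-Lipschitz property on possibly branching spaces satisfying a quasi measure contraction property $\QMCP(N)$, which follows both from Milman's $\QCD(Q,K,N)$ and from Ohta's $\MCP(K,N)$. Every $\QMCP(N)$ space has the Sobolev-to-Lipschitz property if $N\le5$, and for every $N>5$ some compact $\QMCP(N)$ space does not. More generally, $\QMCP(N)$ implies a local $p$-Poincar\'e inequality if and only if $N\le 2p+1$. No restriction on $N$ is needed when geodesics are almost everywhere unique. We also prove that, on an arbitrary metric measure space, the Sobolev-to-Lipschitz property is equivalent to the integral Varadhan asymptotics for the possibly non-linear heat flow.
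\end{abstract}

\maketitle

\section{Introduction}

In \cite{DS22}, L.~Dello Schiavo and K.~Suzuki proved that every space satisfying Milman's quasi curvature-dimension condition $\QCD$ \cite{Mil21} is a measured-length space in the sense of Gigli--Han \cite{GH18}. It therefore has the Sobolev-to-Lipschitz property $(\SL_2)$: Sobolev functions with weak gradient at most $1$ have $1$-Lipschitz representatives. The $\QCD$ condition has two parts: the Monge property, which includes uniqueness of optimal dynamical plans, and a density bound along optimal transports.

In this paper we drop the Monge property, and we keep the density bound only for transports to a point. We call the resulting condition $\QMCP(N)$. It is a local form of the $\rho$-contraction property of Eriksson-Bique \cite[\S4]{EB19}, with $\rho(t)=Qt^{-N}$. It holds on all $\QCD(Q,K,N)$ spaces and on all $\MCP(K,N)$ spaces in the sense of Ohta \cite{Oht07}, branching or not. Our main result, Theorem~\ref{t:Main}, determines when it suffices:
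\begin{itemize}
\item if $N\le5$, every $\QMCP(N)$ space is a measured-length space and satisfies $(\SL_2)$;
\item if $N>5$, there is a compact $\QMCP(N)$ space for which both conclusions fail;
\item if almost every pair of points is joined by a unique geodesic, both conclusions hold for every $N$. This case contains the theorem of \cite{DS22}.
\end{itemize}
For a general Sobolev exponent $p$ the critical dimension is $2p+1$, and the same threshold governs the local $p$-Poincar\'e inequality.

The closest earlier results are the following.
\begin{itemize}
\item Eriksson-Bique \cite[Thm.~1.3]{EB19} proved a local $p$-Poincar\'e inequality on $\MCP(K,N)$ spaces for $p>N+1$, a range which never contains $p=2$. He asked whether $p=1$ is always possible. We lower the exponent to $\max\{1,(N-1)/2\}$, and thus answer his question for $N\le3$.
\item When geodesics are almost everywhere unique, the $1$-Poincar\'e inequality is due to von Renesse \cite{vR08}. Ketterer \cite{Ket25} obtained $(\SL_2)$ on certain $\MCP$ warped products by contracting small balls to a point. We use both arguments, in particular for the third item above.
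\item On general $\MCP$ spaces, Li--Pasqualetto--Qian \cite[App.~A]{LPQ26} established the lip-to-Lip property. This is weaker than $(\SL_2)$, and concerns functions already known to be Lipschitz.
\item On infinitesimally doubling spaces, Creutz--Soultanis \cite{CS20} characterized the Sobolev-to-Lipschitz property by the positivity of the modulus of families of almost geodesics.
\end{itemize}
Our counterexamples are Laakso spaces \cite{Laa00} carrying the sum of two Bernoulli-type measures. That one space can support mutually singular measures, each with a Poincar\'e inequality, was shown by Schioppa \cite{Sch14} and, for Laakso spaces, by Eriksson-Bique--Pinamonti--Speight \cite{EPS24}. The counterexamples are not claimed to satisfy $\MCP$. Whether $(\SL_2)$ holds on all branching $\MCP(K,N)$ spaces with $N>5$ is left open, see Remark~\ref{r:Open}.

As an application, we consider the heat flow. In \cite{DS22}, the integral Varadhan short-time asymptotics was proved on infinitesimally Hilbertian $\QCD$ spaces. For non-linear heat flows, Ohta--Suzuki \cite{OS24} proved it on Finsler manifolds. In the non-smooth setting they obtained the upper estimate, assuming infinitesimal strict convexity and the local Sobolev-to-Lipschitz property. We show:
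\begin{itemize}
\item on every metric measure space, the Varadhan asymptotics is equivalent to $(\SL_2)$, Theorem~\ref{t:Varadhan};
\item it therefore holds on all $\QCD$ spaces and on all $\MCP(K,N)$ spaces with $N\le5$, with no Hilbertianity assumption, Corollary~\ref{c:Varadhan}.
\end{itemize}

\section{The Quasi Measure Contraction Property}

A \emph{metric measure space} $(X,\sd,\sm)$ is a complete separable metric space with more than one point, together with a fully supported Borel measure that is finite on bounded sets. Balls $B=B_r(x)$ are open, $\lambda B:=B_{\lambda r}(x)$, and $u_B$ is the $\sm$-average of $u$ on $B$. Geodesics are minimizing and parametrized on $[0,1]$ with constant speed, and $\ev_t(\gamma):=\gamma_t$.

\begin{defs}
Let $N\in(1,\infty)$. We say that $X$ satisfies the \emph{quasi measure contraction property} $\QMCP(N)$ if for every ball $\Omega$ there is $Q\ge1$ with the following property. For every $x\in\Omega$ there is a Borel measure $\Pi_x$ on the geodesics ending at $x$ such that
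\[
(\ev_0)_\sharp\Pi_x=\sm|_\Omega,\qquad (\ev_t)_\sharp\Pi_x\le Q(1-t)^{-N}\sm,\quad t\in[0,1).
\]
We say that $X$ has \emph{negligible cut locus} if $\sm\otimes\sm$-a.e.\ pair of points is joined by exactly one geodesic.
\end{defs}

Clearly $\QMCP(N)$ implies $\QMCP(N')$ for $N'\ge N$. For a Borel set $A\subset\Omega$ with $\sm A>0$, let $\pi_{A,x}$ be the normalized restriction of $\Pi_x$ to $\{\gamma_0\in A\}$. Then
\begin{equation}\label{eq:Contr}
(\ev_0)_\sharp\pi_{A,x}=\frac{\sm|_A}{\sm A},\qquad (\ev_t)_\sharp\pi_{A,x}\le \frac{Q}{(1-t)^N\,\sm A}\,\sm .
\end{equation}
The choice $A=B_r(x)\subset\Omega$ gives
\begin{equation}\label{eq:Doubling}
\sm B_r(x)\le Q\sigma^{-N}\,\sm B_{\sigma r}(x),\qquad \sigma\in(0,1].
\end{equation}
Hence a $\QMCP(N)$ space is locally doubling and proper. It is geodesic, because a dense set of points is joined to any given $x$ by geodesics, and the Arzel\`a--Ascoli theorem applies.

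\begin{prop}\label{p:Examples}
Every $\MCP(K,N)$ space satisfies $\QMCP(N)$. Every $\QCD(Q,K,N)$ space satisfies $\QMCP(N)$ and has negligible cut locus.
\end{prop}

\begin{proof}
Both conditions weaken as $K$ decreases, so let $K\le0$. The distortion coefficients satisfy $\tau^{(t)}_{K,N}(\theta)\ge ct$ for $\theta\le\diam\Omega$, with $c=c(K,N,\Omega)>0$. By definition, $\MCP(K,N)$ provides $\Pi_x$ with
\[
(\ev_t)_\sharp\big(\tau_{K,N}^{(1-t)}(\sd(\gamma_0,x))^N\,\Pi_x\big)\le\sm ,
\]
and the first assertion follows.

A $\QCD$ space is proper \cite[\S2]{DS22}. Let $\pi^\eps$ be the optimal dynamical plan between the normalized restrictions of $\sm$ to $\Omega$ and to $B_\eps(x)\subset\Omega$, and let $\rho_t$ be the density of $(\ev_t)_\sharp\pi^\eps$. Discarding the term containing $\rho_1$ in the $\QCD$ inequality leaves
\[
\rho_t(\gamma_t)\le Q\,\tau^{(1-t)}_{K,N}(\sd(\gamma_0,\gamma_1))^{-N}\rho_0(\gamma_0)\le \frac{Qc^{-N}}{(1-t)^N\,\sm\Omega}\qquad\pi^\eps\text{-a.e.}
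\]
The plans $\pi^\eps$ live on a fixed compact set of geodesics. Any narrow limit point as $\eps\downarrow0$, multiplied by $\sm\Omega$, can serve as $\Pi_x$.

Finally, suppose that a set of positive measure consists of points with two geodesics to $x$. Two measurable selections then give distinct optimal dynamical plans from an absolutely continuous measure to $\delta_x$, against the Monge property. Fubini's theorem concludes the proof.
\end{proof}

\section{The Sobolev-to-Lipschitz property on $\QMCP$-spaces}

We write $\slo u$ for the slope of a Lipschitz function $u$. For $p\in(1,\infty)$, the space $W^{1,p}$ is the domain of the $L^p$-relaxation of $\int\slo u^p\dd\sm$. The minimal weak upper gradient of $f\in W^{1,p}$ is $\wug f$; the exponent will be clear from the context. We use the standard calculus of \cite{AGS13,AGS14}: locality, chain rule, lower semicontinuity, and the existence of Lipschitz functions $u_n$ with $u_n\to f$ and $\slo{u_n}\to\wug f$ in $L^p(\sm)$. We consider the following properties.
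\begin{itemize}[leftmargin=3.5em]
\item[$(\SL_p)$] Every $f\in W^{1,p}$ with $\wug f\le1$ $\sm$-a.e.\ has a $1$-Lipschitz representative.
\item[$(\PI_p)$] For every bounded $S\subset X$ there are $C,r_0>0$ such that, for all balls $B$ with center in $S$ and radius $r\le r_0$, and all Lipschitz $u$,
\[
\int_B|u-u_B|^p\dd\sm\le Cr^p\int_{4B}\slo u^p\dd\sm .
\]
\end{itemize}

A \emph{test plan} is a probability measure $\pi$ on absolutely continuous curves $[0,1]\to X$ which has finite \emph{energy} $\iint_0^1|\dot\gamma_t|^2\dd t\dd\pi$ and satisfies $(\ev_t)_\sharp\pi\le C\sm$ for some $C$ and all $t$. Following \cite{GH18}, $X$ is a \emph{measured-length space} if the following holds for all $x_0,x_1$ in a set of full measure. For all small $\eps_0,\eps_1>0$ there is a test plan, depending in a Borel way on $(\eps_0,\eps_1)$, whose marginal at time $i=0,1$ is the normalized restriction of $\sm$ to $B_{\eps_i}(x_i)$; and the upper limit of the energies as $\eps_0,\eps_1\downarrow0$ is at most $\sd(x_0,x_1)^2$. Locally doubling measured-length spaces satisfy $(\SL_2)$ \cite[\S3.3]{GH18}.

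\begin{thm}\label{t:Main}
Let $N\in(1,\infty)$ and $p\in[1,\infty)$.
\begin{enumerate}[$(a)$]
\item Let $X$ satisfy $\QMCP(N)$, and assume that $N\le2p+1$ or that $X$ has negligible cut locus. Then $X$ satisfies $(\PI_p)$. If $p>1$, it satisfies $(\SL_p)$. If $p=2$, it is a measured-length space.
\item If $N>2p+1$, there is a compact $\QMCP(N)$ space on which each of these conclusions fails.
\end{enumerate}
\end{thm}

\begin{cor}
Every $\MCP(K,N)$ space satisfies $(\PI_p)$ for $p\ge\max\{1,\frac{N-1}2\}$, and $(\SL_p)$ if in addition $p>1$. In particular it satisfies $(\SL_2)$ if $N\le5$, and $(\PI_1)$ if $N\le3$. Every $\QCD$ space is a measured-length space and satisfies $(\SL_p)$ for all $p\in(1,\infty)$.
\end{cor}

The corollary follows from the theorem and Proposition~\ref{p:Examples}. The rest of this section proves the theorem.

\subsection{The Poincar\'e inequality}

The idea is to follow a sublevel set and a superlevel set of $u$ down the scales. If we pass to balls smaller by a factor $\sigma$, chosen according to one of the two sets, then the other set loses a factor $\sigma^{N-1}$ of its mass. Taking turns halves this exponent. Averaging over the scale at which we switch gains a logarithm, which yields the endpoint $N=2p+1$.

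Let $X$ satisfy $\QMCP(N)$ and let $S$ be bounded. Fix $r_0\le1$ with $4r_0<\diam X$. Let $S'$ be the $4$-neighborhood of $S$, let $\Omega$ be a ball containing the $30$-neighborhood of $S'$, and let $Q$ be the corresponding constant. A ball $B$ is \emph{admissible} if its radius is at most $r_0$ and $4B\subset S'$. In this subsection, $c$ and $C$ are positive constants depending only on $Q,N,p$, which may change from line to line.

Given a Lipschitz function $u$ and numbers $a<b$, set $g:=\slo u$, $\delta:=(b-a)/12$, and
\[
\alpha_j(B):=\sm\big(B\cap\{u\le a+j\delta\}\big),\qquad \beta_j(B):=\sm\big(B\cap\{u\ge b-j\delta\}\big).
\]

\begin{lem}\label{l:Step}
There is $c>0$ with the following property. Let $B=B_s(z)$ be admissible, $\sigma\in(0,1/2]$, $\alpha_j(B)\ge e>0$ and $\beta_j(B)\ge f>0$. Assume that
\begin{equation}\label{eq:Small}
s^p\int_{4B}g^p\dd\sm\le c\,\sigma^N\delta^p\min\{e,f\}.
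\end{equation}
Then there are finitely many balls $B_i$ of radius $\sigma s$ centered in $2B$, with the $4B_i\subset 4B$ pairwise disjoint, and weights $w_i\ge c\sigma^N$ with $c\le\sum_iw_i\le1$, such that
\[
\alpha_{j+1}(B_i)\ge w_i\,e,\qquad \beta_{j+1}(B_i)\ge\sigma^{N-1}w_i\,f .
\]
The same holds with the roles of $(\alpha,e)$ and $(\beta,f)$ exchanged.
\end{lem}

\begin{proof}
Set $T:=1-\sigma/3$. Call a geodesic \emph{good} if $|u(\gamma_t)-u(\gamma_0)|\le\delta$ for all $t\le T$. Let $A\subset B$ with $\sm A\ge\min\{e,f\}$, and let $\sd(z,z')\le2s$. The plan $\pi_{A,z'}$ is concentrated on geodesics in $4B$ of length less than $3s$. By \eqref{eq:Contr} and \eqref{eq:Small}, for $c$ small,
\[
\int\Big(\int_0^Tg(\gamma_t)|\dot\gamma_t|\dd t\Big)^p\dd\pi_{A,z'}\le\frac{(3s)^p\,Q\,(3/\sigma)^N}{\sm A}\int_{4B}g^p\dd\sm\le\frac{\delta^p}2 .
\]
Thus good geodesics have $\pi_{A,z'}$-probability at least $1/2$. Put $c_1:=(2\cdot3^NQ)^{-1}$.

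\step{Contraction}
Take $A=B\cap\{u\ge b-j\delta\}$ and any $z'\in2B$. For good geodesics, $\gamma_T$ lies in $B_{\sigma s}(z')\cap\{u\ge b-(j+1)\delta\}$. So \eqref{eq:Contr} gives
\begin{equation}\label{eq:StepContr}
\beta_{j+1}(B_{\sigma s}(z'))\ge c_1\sigma^Nf,\qquad z'\in2B .
\end{equation}

\step{Spreading}
Take $A=B\cap\{u\le a+j\delta\}$ and a point $z'$ with $\sd(z,z')=2s$. It exists since $X$ is geodesic and $4s<\diam X$. Let $\nu$ be the law of $\gamma_t$, where $\gamma$ is distributed according to $\pi_{A,z'}$ conditioned on being good, and $t$ is independent and uniform in $[0,1/3]$. Then $\nu$ is concentrated on $2B\cap\{u\le a+(j+1)\delta\}$, and $\nu\le(c_1e)^{-1}\sm$ by \eqref{eq:Contr}. The geodesics have speed greater than $s$, so each spends time at most $2\sigma$ in a ball $B'$ of radius $\sigma s$. For every such ball, therefore,
\begin{equation}\label{eq:StepSpread}
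\alpha_{j+1}(B')\ge c_1e\,\nu(B'),\qquad \nu(B')\le6\sigma .
\end{equation}

\step{Choice of the balls}
The balls of radius $\sigma s$ centered at a maximal $\sigma s$-separated subset of $2B$ cover $2B$. By \eqref{eq:Doubling}, there are at most $C\sigma^{-N}$ of them, and they split into $C$ classes in each of which the quadrupled balls are disjoint. In one class, $\sum_i\nu(B_i)\ge1/C$. Discarding the balls with $\nu(B_i)<c'\sigma^N$ loses at most half of this sum, if $c'$ is small. Set $w_i:=c_1\nu(B_i)/6$. Then $w_i\le c_1\sigma$, and the conclusion follows from \eqref{eq:StepContr} and \eqref{eq:StepSpread}. For the last assertion, replace $(u,a,b)$ by $(-u,-b,-a)$.
\end{proof}

For a ball $B$ of radius $r$, define
\[
\Phi(B;a,b):=\Big(\frac{b-a}r\Big)^p\min\big\{\sm(B\cap\{u\le a\}),\ \sm(B\cap\{u\ge b\})\big\}.
\]

\begin{lem}\label{l:Gain}
Let $N=2p+1$. There is $\eta=\eta(Q,p)>0$ with the following property. If $B$ is admissible, has radius $r$, and $\int_{4B}g^p\dd\sm<\eta\,\Phi(B;a,b)$, then there are finitely many balls $B_i$ of radius at most $r/4$, with the $4B_i\subset4B$ pairwise disjoint, such that
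\[
\sum_i\Phi(B_i;a+3\delta,b-3\delta)\ge\Phi(B;a,b).
\]
\end{lem}

\begin{proof}
Set $M:=\min\{\alpha_0(B),\beta_0(B)\}>0$ and $\theta:=2^{-n}$, for an integer $n\ge3$ to be chosen. The constants $c,C$ do not depend on $n$, whereas $c_n>0$ may. We only apply Lemma~\ref{l:Step} to balls $B'$ of radius at most $r$ with $4B'\subset4B$, and with $\sigma\ge c_n$ and $e,f\ge c_nM$. Hence \eqref{eq:Small} holds each time, provided that $\eta$ is small in terms of $n$.

\step{Taking turns}
Fix $k\in\{1,\dots,n-1\}$. Apply Lemma~\ref{l:Step} to $B$ with $j=0$, $e=f=M$ and $\sigma=2^{-k}$. In each resulting ball, of weight $w$, apply it again with the roles exchanged, and with $j=1$, $e=wM$, $f=2^{-2pk}wM$ and $\sigma=2^{k-n}$. Multiply the weights. We obtain a family $\mathcal F_k$ of disjoint balls of radius $\theta r$ centered in $3B$, with weights $v(B')\ge c_n$ whose sum lies in $[c,1]$, such that
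\[
\alpha_2(B')\ge2^{-2p(n-k)}v(B')M,\qquad\beta_2(B')\ge2^{-2pk}v(B')M,\qquad B'\in\mathcal F_k .
\]

\step{Summing over $k$}
Let $D_l$ be the balls of radius $2\theta r$ centered at a maximal $\theta r$-separated subset of $3B$. Since $n\ge3$, we have $4D_l\subset4B$. Assign each $B'\in\mathcal F_k$ to one $D_l$ containing it, and let $v_{k,l}$ be the total weight of the members of $\mathcal F_k$ assigned to $D_l$. Discard the indices $l$ with $v_{k,l}=0$ for all $k$. For the others, set
\[
e_l:=M\max_k2^{-2p(n-k)}v_{k,l},\qquad f_l:=M\max_k2^{-2pk}v_{k,l}.
\]
Then $\alpha_2(D_l)\ge e_l$, $\beta_2(D_l)\ge f_l$, and $e_l,f_l\in[c_nM,M]$. With $\lambda_k:=2^{p(n-2k)}$ we have
\[
\theta^pMv_{k,l}\le\min\{\lambda_ke_l,\,f_l/\lambda_k\},\qquad \sum_k\min\{\lambda_ke_l,\,f_l/\lambda_k\}\le4\sqrt{e_lf_l}.
\]
The second inequality holds because the sum splits into two geometric series, with ratio at most $1/2$ and largest term at most $\sqrt{e_lf_l}$. Summing the first inequality over $k$ and $l$, we get
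\begin{equation}\label{eq:Log}
\sum_l\sqrt{e_lf_l}\ge c\,n\,\theta^pM .
\end{equation}
By \eqref{eq:Doubling}, we may pass to a subfamily in which the $4D_l$ are disjoint, and retain \eqref{eq:Log} with a smaller $c$.

\step{Balancing}
Fix $l$ and assume $e_l\le f_l$, the other case being symmetric. Apply Lemma~\ref{l:Step} to $D_l$ with $j=2$, $e=e_l$, $f=f_l$ and $\sigma=\frac12(e_l/f_l)^{1/(2p)}$. The resulting balls $B_{l,i}$ have radius $r_l=\theta r(e_l/f_l)^{1/(2p)}\le r/4$, and both $\alpha_3(B_{l,i})$ and $\beta_3(B_{l,i})$ are at least $4^{-p}w_ie_l$. Hence
\[
\sum_ir_l^{-p}\min\{\alpha_3(B_{l,i}),\beta_3(B_{l,i})\}\ge c\,(\theta r)^{-p}\sqrt{e_lf_l}.
\]
Now sum over $l$, use \eqref{eq:Log}, and note that $(b-3\delta)-(a+3\delta)=(b-a)/2$. This gives
\[
\sum_{l,i}\Phi(B_{l,i};a+3\delta,b-3\delta)\ge c\,n\,\Phi(B;a,b).
\]
It remains to choose $n\ge1/c$, and then $\eta$.
\end{proof}

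\begin{proof}[Proof of $(\PI_p)$ when $N\le2p+1$]
We may assume that $N=2p+1$. We claim that, for all Lipschitz $u$, all admissible $B$, and all $a<b$,
\begin{equation}\label{eq:Cap}
\eta\,\Phi(B;a,b)\le\int_{4B}\slo u^p\dd\sm .
\end{equation}
Let $L$ be the Lipschitz constant of $u$ and $r$ the radius of $B$. We show by induction on $k\ge0$ that \eqref{eq:Cap} holds whenever $2rL<2^k(b-a)$. For $k=0$ the left-hand side vanishes. If \eqref{eq:Cap} failed at stage $k+1$, Lemma~\ref{l:Gain} would apply. It divides the radius by at least $4$ and the gap $b-a$ by $2$, so the inductive hypothesis applies to the balls $B_i$. Summing over $i$ would then give \eqref{eq:Cap} for $B$, a contradiction.

We conclude by Maz'ya's truncation argument. Let $\kappa$ be a median of $u$ on $B$. For $k\in\mathbb Z$, apply \eqref{eq:Cap} to $\min\{(u-\kappa-2^k)_+,2^k\}$ with $a=0$ and $b=2^k$. This gives
\[
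\eta\,2^{kp}\,\sm\big(B\cap\{u-\kappa\ge2^{k+1}\}\big)\le r^p\int_{4B\cap\{2^k\le u-\kappa\le2^{k+1}\}}\slo u^p\dd\sm .
\]
Summing over $k$, and arguing likewise for $-u$, we obtain $\int_B|u-\kappa|^p\dd\sm\le Cr^p\int_{4B}\slo u^p\dd\sm$. This implies $(\PI_p)$.
\end{proof}

\begin{proof}[Proof of $(\PI_p)$ when the cut locus is negligible]
We follow \cite{vR08}. Let $\gamma^{y,z}$ be the a.e.\ unique geodesic from $y$ to $z$. For a.e.\ $z\in B$, the plan $\pi_{B,z}$ is the image of $\sm|_B/\sm B$ under $y\mapsto\gamma^{y,z}$. By \eqref{eq:Contr},
\[
\int_B\int_Bg(\gamma^{y,z}_t)^p\dd\sm(y)\dd\sm(z)\le2^NQ\,\sm B\int_{4B}g^p\dd\sm
\]
for $t\le1/2$. Since $\gamma^{y,z}_t=\gamma^{z,y}_{1-t}$, the same holds for $t\ge1/2$. To conclude, integrate the inequality $|u(y)-u(z)|^p\le(2r)^p\int_0^1g(\gamma_t^{y,z})^p\dd t$ over $B\times B$.
\end{proof}

\subsection{The Sobolev-to-Lipschitz and measured-length properties}

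\begin{proof}[Proof of $(\SL_p)$]
Let $p>1$ and $f\in W^{1,p}$ with $\wug f\le1$. By approximation, $(\PI_p)$ holds for $f$ with $\wug f$ in place of the slope. Together with \eqref{eq:Doubling}, it gives $|f_B-f_{B'}|\le Cr$ for small balls $B'\subset B$ of radii comparable to $r$, with $C$ uniform on bounded sets. By telescoping, $\hat f(x):=\lim_{r\downarrow0}f_{B_r(x)}$ exists everywhere and is locally Lipschitz. By Lebesgue's differentiation theorem, $\hat f=f$ a.e.

Fix $x,y\in X$ and let $\pi:=\pi_{B_\eps(y),x}$. For $T<1$, the marginals of $\pi$ at times $t\le T$ have uniformly bounded densities. Hence
\[
\int|\hat f(\gamma_T)-\hat f(\gamma_0)|\dd\pi\le\iint_0^T\wug f(\gamma_t)\,|\dot\gamma_t|\dd t\dd\pi\le\sd(x,y)+\eps .
\]
Let $T\uparrow1$ and then $\eps\downarrow0$. Since $\hat f$ is continuous, $|\hat f(x)-\hat f(y)|\le\sd(x,y)$.
\end{proof}

The next lemma combines ideas of Keith \cite{Kei03} and Ambrosio--Di Marino--Savar\'e \cite{ADS15}.

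\begin{lem}\label{l:Join}
Let $X$ satisfy $\QMCP(N)$ and $(\PI_2)$, and let $x\in X$. There are $C,r_1>0$ such that, for $r\le r_1$, any two probability measures $\mu,\nu$ on $B_r(x)$ with bounded densities are the initial and final marginals of a test plan of energy at most $Cr^2$.
\end{lem}

\begin{proof}
Let $\mathcal Mg(y):=\sup_{\rho\le16r}\big((g^2)_{B_\rho(y)}\big)^{1/2}$. For $r$ small, telescoping $(\PI_2)$ gives $C_1$, independent of $r$, such that for Lipschitz $u$
\[
|u(y)-u(z)|\le C_1r\,\big(\mathcal M\slo u(y)+\mathcal M\slo u(z)\big),\qquad y,z\in B_r(x).
\]
Let $g\in\mathcal C_c(X)$ be non-negative and non-zero, fix $y,z\in B_r(x)$, and set $k:=\mathcal Mg(y)+\mathcal Mg(z)+\|g\|_{L^2}$. Let $u(\cdot)$ be the infimum of $\int_\gamma(g+k)$ over the rectifiable curves from $y$ to $\cdot$\,. Then $u$ is Lipschitz with $\slo u\le g+k$, so $u(z)\le3C_1rk$. With $L:=4C_1r$, we find a curve from $y$ to $z$ of length at most $L$ and with $\int_\gamma g\le Lk$.

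By the weak $(1,1)$ maximal inequality, $\int\mathcal Mg\dd(\mu+\nu)\le C'\|g\|_{L^2}$, where $C'$ may depend on $\mu$ and $\nu$. Let $\mathcal K$ be the compact convex set of probability measures on $L$-Lipschitz curves with $(\ev_0,\ev_1)_\sharp\pi=\mu\otimes\nu$. By measurable selection, for each $g$ some $\pi\in\mathcal K$ satisfies
\[
\int\Big(\int_\gamma g\Big)\dd\pi\le C''\|g\|_{L^2},
\]
with $C''$ independent of $g$. The difference of the two sides is affine and lower semicontinuous in $\pi$, and concave in $g$. By the minimax theorem, one $\pi$ works for all $g$. So there is a finite Borel function $0\le\varrho\in L^2(\sm)$ with $\int(\int_\gamma g)\dd\pi=\int g\varrho\dd\sm$ for all Borel $g\ge0$.

Run through each curve at speed $L(1+\varrho/\lambda)$, where $\lambda>0$. This takes time at most $1$. The expected energy is at most $L^2+L\|\varrho\|_{L^2}^2/\lambda$, which is at most $2L^2$ for $\lambda$ large. The expected occupation measure is $\varrho\,(L(1+\varrho/\lambda))^{-1}\sm\le(\lambda/L)\sm$. Start the motion at an independent uniform time in $[0,1]$, and rest at the endpoints before and after. At each time in $[0,2]$, the law of the position is then at most $\mu+\nu+(\lambda/L)\sm$. Rescaling time to $[0,1]$ gives a test plan of energy at most $4L^2$.
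\end{proof}

\begin{proof}[Proof of the measured-length property]
Fix $x_0,x_1\in X$, set $d:=\sd(x_0,x_1)$, and let $\eps:=\max\{\eps_0,\eps_1\}$ be small. Stop the plan $\pi_{B_{\eps_0}(x_0),x_1}$ at time $1-\eps/(d+1)$, and reparametrize it on $[0,1-\eps]$. Its final marginal has bounded density and is concentrated on $B_\eps(x_1)$. On $[1-\eps,1]$, continue with the plan of Lemma~\ref{l:Join} from this marginal to the normalized restriction of $\sm$ to $B_{\eps_1}(x_1)$. We obtain a test plan with the required marginals and with energy at most
\[
E(\eps):=\frac{(d+\eps)^2}{1-\eps}+C\eps,\qquad\text{where }\lim_{\eps\downarrow0}E(\eps)=d^2 .
\]
Consider the set of triples $(\eps_0,\eps_1,\pi)$ such that $\pi$ is a test plan with these marginals and energy at most $E(\eps)$. It is Borel. Its sections are $\sigma$-compact: since $X$ is proper, they become compact once the bound on the densities is fixed. The Arsenin--Kunugui theorem \cite[Thm.~18.18]{Kec95} provides a Borel selection. This completes the proof of Theorem~\ref{t:Main}$(a)$.
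\end{proof}

\subsection{Sharpness}

We now prove Theorem~\ref{t:Main}$(b)$. Since $N>2p+1$, we can fix an integer $q\ge2$ so large that
\begin{equation}\label{eq:Choice}
\eps:=q^{1-N}\qquad\text{satisfies}\qquad2q^p\sqrt\eps<1 .
\end{equation}

\step{The space}
For $k\ge1$ let $W_k:=[0,1]\cap(q^{-k}\mathbb Z\setminus q^{1-k}\mathbb Z)$. These sets have the following properties.
\begin{enumerate}[(W1)]
\item Every closed interval in $[0,1]$ of length at least $2q^{-k}$ meets $W_k$.
\item If $k<l$, a point of $W_k$ and a point of $W_l$ are at distance at least $q^{-l}$, and the interval between them meets $W_j$ for all $j>l$.
\end{enumerate}
Let $\Sigma$ be the set of sequences $\omega=(\omega_k)_{k\ge1}$ in $\{-1,1\}$. On $[0,1]\times\Sigma$, let $\sd((h,\omega),(h',\omega'))$ be the infimum of the lengths of the paths in $[0,1]$ from $h$ to $h'$ which meet $W_k$ whenever $\omega_k\ne\omega_k'$. This is a pseudo-distance, and we let $X$ be the metric quotient. Only points with $h\in\bigcup_kW_k$ get identified. By (W1) the quotient map is continuous, so $X$ is compact.

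Let $\nu_\pm$ be the product measure on $\Sigma$ under which each $\omega_k$ equals $\pm1$ with probability $1-\eps$. Set $\nu:=(\nu_++\nu_-)/2$, and let $\sm$ be the image in $X$ of $\mathrm{Leb}\otimes\nu$. It has full support. For a finite set of indices $I$, each configuration on $I$ has $\nu_\pm$-probability at least $\eps^{|I|}$. Therefore, for Borel $\psi\ge0$,
\begin{equation}\label{eq:Flip}
\int\sum_{\omega'=\omega\text{ off }I}\psi(\omega')\dd\nu(\omega)\le\eps^{-|I|}\int\psi\dd\nu .
\end{equation}

\step{Distance from a point}
Fix $x=(h_0,\xi)$ and set $D_\omega(h):=\sd((h,\omega),x)$. By (W2), a path meets $W_k$ for all $k$ with $\omega_k\ne\xi_k$ as soon as it does so for the two smallest such $k$. A path that ends at $h_0$ and meets $W_k$ must meet the nearest point of $W_k$ to the left or to the right of $h_0$. Hence $D_\omega$ is the minimum of at most eight functions of the form $h\mapsto|h-w|+\mathrm{const}$. Moreover, $D_\omega(h)$ is attained by a constant-speed path $\eta\colon[0,1]\to[0,1]$ with at most three monotone pieces, which we choose in a Borel way. In particular, $|D_\omega'|=1$ a.e., and $D_\omega$ takes each value at most $16$ times. For Borel $\phi\ge0$ on $X$, the area formula gives
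\begin{equation}\label{eq:Area}
\int\phi\dd\sm=\int_0^\infty\!\!\int\phi_r\dd\nu\dd r,\qquad\phi_r(\omega):=\sum_{h\,:\,D_\omega(h)=r}\phi(h,\omega).
\end{equation}

\step{Verification of $\QMCP(N)$}
Let $y=(h,\omega)$ and $r:=D_\omega(h)>0$. Define $\gamma^y_t:=(\eta_t,\omega^t)$, where $\omega^t_k:=\omega_k$ if $\eta([t,1])$ meets $W_k$, and $\omega_k^t:=\xi_k$ otherwise. Then $\gamma_0^y=y$ and $\gamma_1^y=x$ in $X$. If $s<t$ and $\omega^s_k\ne\omega^t_k$, then $\eta([s,t])$ meets $W_k$. So $\gamma^y$ is $r$-Lipschitz, hence a geodesic, and $D_{\omega^t}(\eta_t)=(1-t)r$.

Fix $t<1$. The interval $\eta([t,1])$ has length at least $(1-t)r/3$. If $\omega^t_k\ne\omega_k$, then $\eta$ meets $W_k$ and $\eta([t,1])$ does not. By (W1), $k$ then belongs to
\[
I(r):=\big\{k:\ \dist(h_0,W_k)\le r,\ \ q^{-k}>(1-t)r/6\big\}.
\]
By (W2), at most one $k\in I(r)$ has $q^{-k}>2r$. Thus $|I(r)|\le2+\log_q\frac{12}{1-t}$, and
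\[
\eps^{-|I(r)|}\le\eps^{-2}12^{N-1}(1-t)^{1-N}.
\]
Using \eqref{eq:Area}, \eqref{eq:Flip}, and then \eqref{eq:Area} again, we find with $Q:=16\,\eps^{-2}12^{N-1}$ that
\begin{align*}
\int\phi(\gamma^y_t)\dd\sm(y)&\le16\int_0^\infty\!\!\int\sum_{\omega'=\omega\text{ off }I(r)}\phi_{(1-t)r}(\omega')\dd\nu(\omega)\dd r\\
&\le Q(1-t)^{1-N}\int_0^\infty\!\!\int\phi_{(1-t)r}\dd\nu\dd r=Q(1-t)^{-N}\int\phi\dd\sm .
\end{align*}
Hence the image of $\sm|_\Omega$ under $y\mapsto\gamma^y$ can serve as $\Pi_x$, and $X$ satisfies $\QMCP(N)$.

\step{A non-constant function with zero gradient}
For $n\ge1$ set
\[
S_n(h,\omega):=\sum_{k=1}^n\omega_k\min\{1,\,2q^n\dist(h,W_k)\},\qquad u_n:=\max\{-1,\min\{S_n,1\}\}.
\]
Each summand is $2q^n$-Lipschitz on $X$, because two points with different $k$-th coordinates are at distance at least $\dist(h,W_k)+\dist(h',W_k)$. By (W2), at most one of the $n$ minima is smaller than $1$, so $|S_n-\sum_{k\le n}\omega_k|\le1$. Consequently $\slo{u_n}\le2nq^n$, and $\slo{u_n}=0$ unless $|\sum_{k\le n}\omega_k|\le2$. A word of length $n$ with the latter property has at least $n/2-1$ letters of each sign, so its $\nu$-probability is at most $\eps^{n/2-1}$. By \eqref{eq:Choice},
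\[
\int\slo{u_n}^p\dd\sm\le(2n)^p\,\eps^{-1}\big(2q^p\sqrt\eps\big)^n\longrightarrow0 .
\]
By the law of large numbers, $u_n$ converges a.e., hence in $L^p(\sm)$, to a function $f$ which equals $\pm1$ a.e.\ with respect to $\mathrm{Leb}\otimes\nu_\pm$. Both measures have full support, so $f$ takes both values on sets of positive measure in every ball. Thus $(\PI_p)$ fails. If $p>1$, then $f\in W^{1,p}$ and $\wug f=0$, but $f$ has no continuous representative; so $(\SL_p)$ fails. If $p=2$, then $X$ is doubling and fails $(\SL_2)$, so it is not a measured-length space. \qed

\begin{rem}\label{r:Open}
The threshold $2p+1$ is optimal for $\QMCP(N)$. We do not know whether it can be improved for $\MCP(K,N)$. Given $t_0>0$, the spaces above satisfy the $\MCP(0,N')$ bound $(\ev_t)_\sharp\Pi_x\le(1-t)^{-N'}\sm$ for all $t\ge t_0$, once $N'$ is large. A proof of $(\SL_2)$ for all $\MCP$ spaces would therefore have to use that the constant in this bound tends to $1$ as $t\downarrow0$.
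\end{rem}

\section{Short-time asymptotics of the heat flow}

In this section $X$ is an arbitrary metric measure space and $p=2$. We write $f\in W^{1,2}_\loc$ if $\zeta f\in W^{1,2}$ for every Lipschitz $\zeta$ with bounded support. Let $P_t$ be the $L^2(\sm)$-gradient flow of $\Ch(f):=\frac12\int\wug f^2\dd\sm$. It need not be linear. For Borel sets $A,B$ of finite measure, set
\[
P_t(A,B):=\int_BP_t\one_A\dd\sm,\qquad A^*:=\supp(\sm|_A).
\]
If $A$ is open, then $A^*$ is its closure.

\begin{thm}\label{t:Varadhan}
A metric measure space satisfies $(\SL_2)$ if and only if
\begin{equation}\label{eq:Varadhan}
\lim_{t\downarrow0}\big(-4t\log P_t(A,B)\big)=\sd(A^*,B^*)^2
\end{equation}
for all Borel sets $A,B$ of positive finite measure.
\end{thm}

The upper estimate on $P_t(A,B)$ is the classical Davies--Gaffney argument, cf.~\cite{OS24}. For the lower estimate we take weak limits of logarithms of the heat flow, as Hino--Ram\'irez \cite{HR03} did for Dirichlet forms. We rescale time as well, and obtain a Hamilton--Jacobi inequality in the limit; this avoids any use of linearity. We first record some standard consequences of $(\SL_2)$, cf.~\cite[\S4]{DS22} and \cite[App.~A]{LPQ26}.

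\begin{lem}\label{l:Loc}
Assume $(\SL_2)$.
\begin{enumerate}[$(a)$]
\item Every bounded $f\in W^{1,2}_\loc$ with $\wug f\le L$ has an $L$-Lipschitz representative.
\item If $f$ is Lipschitz, $G$ is continuous, and $\wug f\le G$ a.e., then $\slo f\le G$ everywhere.
\item $X$ is a length space.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ We may assume that $f\ge0$ and $L>0$. Apply $(\SL_2)$ to the functions $L^{-1}\min\{f,L(n-\sd(\cdot,x_0))_+\}$, and let $n\to\infty$.

$(b)$ Suppose that $G<L$ on $B_{2r}(x)$. The function $\big(\min\{f-f(x)+Lr/2,\ L(r-\sd(\cdot,x))\}\big)_+$ is continuous and has weak gradient at most $L$, so it is $L$-Lipschitz. Near $x$ it differs from $f$ by a constant.

$(c)$ Let $\sd_\eps(x,y)$ be the infimum of the lengths of the finite chains from $x$ to $y$ with steps shorter than $\eps$. For every $R$, the function $\min\{\sd_\eps(x,\cdot),R\}$ is Lipschitz with slope at most $1$, hence $1$-Lipschitz by $(a)$. So $\sd_\eps=\sd$ for all $\eps$. Thus $X$ has approximate midpoints, and it is complete.
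\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Varadhan}]
Let $u_t:=P_t\one_A$. By \cite[\S4]{AGS14}, $0\le u_t\le1$, the curve $t\mapsto u_t\in L^2(\sm)$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, and $-\partial_tu_t\in\partial\Ch(u_t)$ for a.e.\ $t$. Let $\phi\in W^{1,2}_\loc$ be non-negative and bounded, with bounded weak gradient. Let $F$ be smooth on $[0,1]$, and assume that $F(0)=0$ or that $\phi$ has bounded support. For small $\lambda>0$, the chain rule along curves gives
\[
\wug{(u_t-\lambda\phi F(u_t))}\le\big(1-\lambda\phi F'(u_t)\big)\wug{u_t}+\lambda|F(u_t)|\wug\phi .
\]
Insert this in the subdifferential inequality and let $\lambda\downarrow0$. For a.e.\ $t$ we get
\begin{equation}\label{eq:Test}
\int\phi F(u_t)\,\partial_tu_t\dd\sm\le\int\Big(-\phi F'(u_t)\wug{u_t}^2+|F(u_t)|\wug\phi\wug{u_t}\Big)\dd\sm .
\end{equation}

\step{The upper estimate}
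Let $\psi\in W^{1,2}_\loc$ be bounded, with $\wug\psi\le1$, $\psi\le0$ a.e.\ on $A$, and $\psi\ge D\ge0$ a.e.\ on $B$. With $F(v)=v$ and $\phi=e^{2k\psi}$, $k\ge0$, inequality \eqref{eq:Test} gives $\frac{\mathrm d}{\mathrm dt}\int\phi u_t^2\dd\sm\le2k^2\int\phi u_t^2\dd\sm$. Hence $\|u_t\|_{L^2(B)}\le e^{k^2t-kD}\sqrt{\sm A}$. Choosing $k=D/(2t)$, we obtain
\begin{equation}\label{eq:Gaffney}
P_t(A,B)\le\sqrt{\sm A\,\sm B}\;e^{-D^2/(4t)} .
\end{equation}
In particular, this holds with $D=\sd(A^*,B^*)$ and $\psi=\min\{\sd(\cdot,A^*),D\}$.

\step{The asymptotics implies $(\SL_2)$}
Let $f\in W^{1,2}$ with $\wug f\le1$. For rationals $a<b$ and $n\in\mathbb N$, consider $A=\{f\le a\}\cap B_n(x_0)$ and $B=\{f\ge b\}\cap B_n(x_0)$. If both have positive measure, then \eqref{eq:Varadhan} and \eqref{eq:Gaffney}, with $\psi=\min\{(f-a)_+,b-a\}$, give $\sd(A^*,B^*)\ge b-a$. Outside the countably many null sets $A\setminus A^*$ and $B\setminus B^*$, the function $f$ is therefore $1$-Lipschitz.

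\step{The lower estimate: compactness}
Assume $(\SL_2)$, set $D:=\sd(A^*,B^*)$, and fix $M>D^2/4$. For $h\in(0,1/2)$ and $s\in[0,1]$ define
\[
w^h_s:=-h\log\big(u_{hs}+e^{-M/h}\big).
\]
Then $-h\log2\le w_s^h\le M$ and $w_0^h\le M\one_{X\setminus A}$. Let $\zeta$ be Lipschitz with bounded support. Apply \eqref{eq:Test} with $\phi=\zeta^2$ and $F(v)=-h^2/(v+e^{-M/h})$, and use Young's inequality. For a.e.\ $s$,
\begin{equation}\label{eq:Log2}
\frac{\mathrm d}{\mathrm ds}\int\zeta^2w^h_s\dd\sm+(1-h)\int\zeta^2\wug{w^h_s}^2\dd\sm\le h\int\wug\zeta^2\dd\sm .
\end{equation}
Given any sequence $h\downarrow0$, pass to a subsequence along which $w^h\to w$ weakly$^*$ in $L^\infty((0,1)\times X)$, and $w_1^h\to\bar w$ weakly$^*$ in $L^\infty(X)$. Integrating \eqref{eq:Log2} over $[0,s]$ and over $[s,1]$ and passing to the limit gives
\begin{equation}\label{eq:Mono}
0\le\bar w\le w_s\le M\one_{X\setminus A}\qquad\text{a.e.\ in }(0,1)\times X .
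\end{equation}

For $\chi\in\mathcal C_c^\infty(0,1)$ set $W_\chi:=\int\chi(s)w_s\dd s$, so that $\|W_\chi\|_\infty\le M\|\chi\|_{L^1}$. Suppose that $\chi\ge0$ and $\int\chi=1$. Integrate \eqref{eq:Log2} against $\chi$, and use the convexity and lower semicontinuity of weak gradients. We find that $W_\chi\in W^{1,2}_\loc$ and $\int\zeta^2\wug{W_\chi}^2\dd\sm\le\int\zeta^2W_{\chi'}\dd\sm$ for all $\zeta$. That is,
\begin{equation}\label{eq:HJ}
\wug{W_\chi}^2\le W_{\chi'}\qquad\sm\text{-a.e.}
\end{equation}
By Lemma~\ref{l:Loc}$(a)$, $W_\chi$ has a Lipschitz representative, with constant at most $(M\|\chi'\|_{L^1})^{1/2}$. By linearity, $W_\chi$ has a Lipschitz representative for every $\chi\in\mathcal C_c^\infty(0,1)$. We use these representatives from now on.

\step{The lower estimate: conclusion}
Fix $\tau\in(0,1)$ and $\chi\ge0$ with integral $1$ and support in $(0,\tau)$. For $s\in[0,1-\tau]$ set $V_s:=W_{\chi(\cdot-s)}$. The curve $s\mapsto V_s$ is continuously differentiable in the supremum norm, with $\partial_sV_s=-W_{\chi'(\cdot-s)}$, and the $V_s$ are uniformly Lipschitz. By \eqref{eq:HJ} and Lemma~\ref{l:Loc}$(b)$, we have $\partial_sV_s+\slo{V_s}^2\le0$ everywhere. Along any Lipschitz curve $\gamma\colon[0,1-\tau]\to X$, therefore,
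\[
\frac{\mathrm d}{\mathrm ds}V_s(\gamma_s)\le-\slo{V_s}(\gamma_s)^2+\slo{V_s}(\gamma_s)\,|\dot\gamma_s|\le\frac{|\dot\gamma_s|^2}4\qquad\text{for a.e.\ }s .
\]
By \eqref{eq:Mono}, $V_0$ vanishes on $A^*$, and $\bar w\le V_{1-\tau}$ a.e. Since $X$ is a length space, $V_{1-\tau}\le\sd(\cdot,A^*)^2/(4(1-\tau))$. Letting $\tau\downarrow0$, we get $\bar w\le\sd(\cdot,A^*)^2/4$ a.e.

Let $D<D'<2\sqrt M$. The set $B':=B\cap\{\sd(\cdot,A^*)<D'\}$ has positive measure. By Jensen's inequality,
\[
-h\log\Big(\frac{P_h(A,B)}{\sm B'}+e^{-M/h}\Big)\le\frac1{\sm B'}\int_{B'}w_1^h\dd\sm\longrightarrow\frac1{\sm B'}\int_{B'}\bar w\dd\sm\le\frac{D'^2}4 .
\]
Since $D'^2/4<M$, it follows that $\limsup\big(-4h\log P_h(A,B)\big)\le D'^2$ along the subsequence. The original sequence and $D'$ were arbitrary, so this estimate and \eqref{eq:Gaffney} prove \eqref{eq:Varadhan}.
\end{proof}

Theorems~\ref{t:Main} and~\ref{t:Varadhan}, together with Proposition~\ref{p:Examples}, give our last result.

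\begin{cor}\label{c:Varadhan}
The asymptotics \eqref{eq:Varadhan} holds on every $\QMCP(N)$ space which has $N\le5$ or negligible cut locus. In particular, it holds on every $\QCD$ space and on every $\MCP(K,N)$ space with $N\le5$. For every $N>5$, it fails for some Borel sets in a compact $\QMCP(N)$ space.
\end{cor}

\end{document}
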